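\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{yhmath}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{Lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{intteo}{Theorem}
\renewcommand{\theintteo}{\Alph{intteo}}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{obs*}{Remark}

\newcommand{\op}{\operatorname{op}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\dR}{\operatorname{dR}}
\newcommand{\DD}{\operatorname{D}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dc}{\wideparen{\mathcal{D}}}
\newcommand{\Ec}{\wideparen{E}}
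\newcommand{\OX}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}_{\Delta}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\iHom}{\underline{\mathcal{H}om}}
\newcommand{\RHom}{R\underline{\mathcal{H}om}}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\newcommand{\Indban}{\operatorname{Ind}(\operatorname{Ban}_K)}
\newcommand{\EDelta}{\mathbb{L}\Delta^E_*}
\newcommand{\Ifunct}{\mathbb{L}\Delta_*^{\operatorname{S}}}

\title[Hochschild (co)-homology via centralizers]{Hochschild (co)-homology of D-cap modules via centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Peña Vázquez's calculation of the Hochschild cohomology of D-cap with coefficients in a diagonal C-complex on a smooth separated rigid space. In particular, we recover the isomorphism between the Hochschild complex of D-cap and the de Rham complex. The proof uses neither Kashiwara's equivalence nor co-admissible modules over the bi-enveloping algebra. It also shows, for arbitrary coefficients, that the Hochschild complexes defined through the bi-enveloping algebra agree with the naive ones, and that homology and cohomology differ by a shift.
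\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete non-archimedean field $K\supseteq\mathbb{Q}_p$ and a smooth separated rigid $K$-space $X$ of pure dimension $n$. Denote by $\Dc=\Dc_X$ the sheaf of infinite order differential operators of Ardakov and Wadsley \cite{AW1}. In \cite{PV1}, Peña Vázquez defines Hochschild (co)-homology for sheaves of Ind-Banach $\Dc$-bimodules, and expresses it as a de Rham complex when the coefficients form a diagonal $\mathcal{C}$-complex. The purpose of this paper is to give a short proof of that theorem.\bigskip

The Hochschild cohomology of an associative algebra $A$ with values in a bimodule $M$ is $R\Hom_{A^e}(A,M)$, where $A^e=A\otimes A^{\op}$, and its Hochschild homology is $A\Lt_{A^e}M$. For rings of algebraic, holomorphic or smooth differential operators, the relation with de Rham cohomology goes back to Wodzicki \cite{Wo}, Brylinski--Getzler \cite{BG}, and Kassel--Mitschi (see \cite{BG}).

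In the rigid setting the sections of $\Dc^e=\Dc\otimes_K\Dc^{\op}$ are hard to describe, so the definition in \cite{PV1} is made on $X^2$. Let $\Delta:X\to X^2$ be the diagonal, $\I$ its ideal, and $p_1,p_2$ the projections. Put
\[
\PP=p_1^{-1}\Dc\otimes_Kp_2^{-1}\Dc^{\op},\qquad
\Ec=\OX_{X^2}\otimes_{p_1^{-1}\OX_X\otimes_Kp_2^{-1}\OX_X}\PP .
\]
The sheaf $\Ec$ is the \emph{bi-enveloping algebra}. It receives algebra maps from $\OX_{X^2}$ and $\PP$, and $f\otimes u$ is the product of $f$ and $u$. For $\M\in\DD(\Dc^e)$ set $\EDelta\M=\Ec\Lt_{\PP}\Delta_*\M$.

\begin{defi*}[{\cite[\S5.5]{PV1}}]
The inner Hochschild complexes of $\M\in\DD(\Dc^e)$ are
\begin{align*}
\HH^{\bullet}(\Dc,\M)&=\Delta^{-1}\RHom_{\Ec}(\EDelta\Dc,\EDelta\M),\\
\HH_{\bullet}(\Dc,\M)&=\Delta^{-1}\big((\Delta_*\Dc\Lt_{\PP}\Ec)\Lt_{\Ec}\EDelta\M\big).
\end{align*}
Their derived global sections are written $\operatorname{HH}^{\bullet}(\Dc,\M)$ and $\operatorname{HH}_{\bullet}(\Dc,\M)$.
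\end{defi*}

By a \emph{chart} we mean an affinoid open $V\subset X$ with an étale map to $\mathbb{A}^n_K$.

\begin{defi*}[{\cite[\S\S7.2--7.4]{PV1}}]
A $\Dc$-bimodule $\M$ is co-admissible diagonal if it is co-admissible as a left and as a right module, and $X$ has an admissible cover by charts $V$ such that
\begin{equation}\label{eq:diagonal}
\lim_{k\to\infty}c^km=0\quad\text{for all }c\in\I(V^2)\text{ and }m\in\M(V).
\end{equation}
A diagonal $\mathcal{C}$-complex is an object of $\DD(\Dc^e)$ which has co-admissible diagonal cohomology sheaves and is, on both sides, a $\mathcal{C}$-complex in the sense of \cite[\S8]{Bo}.
\end{defi*}

The last requirement is a finiteness condition that we will not need.

For a bimodule $\M$, let $\M[\I]$ be the subsheaf killed by $\I$, that is, the centralizer of $\OX_X$ in $\M$. It is a left $\Dc$-module on which vector fields act by commutators. Its right derived functor is denoted by $\Z:\DD(\Dc^e)\to\DD(\Dc)$; see Definition \ref{defi:Z}. We write $\dR$ for the de Rham functor and $\Omega_X=\Omega^n_X$. The main theorem of \cite{PV1} reads as follows.

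\begin{intteo}[{\cite[Theorem 8.1.6]{PV1}}]\label{teo:A}
Let $\M^{\bullet}$ be a diagonal $\mathcal{C}$-complex, or any object of $\DD(\Dc^e)$ with co-admissible diagonal cohomology. Then $\M^{\bullet}[\I]:=\Z(\M^{\bullet})$ has cohomology sheaves $\operatorname{H}^q(\M^{\bullet})[\I]$, and there are natural isomorphisms
\[
\HH^{\bullet}(\Dc,\M^{\bullet})\cong\dR(\M^{\bullet}[\I])\cong\big(\Omega_X\Lt_{\Dc}\M^{\bullet}[\I]\big)[-n]
\]
in $\DD(\operatorname{Shv}(X,\Indban))$. Moreover, $\HH^{\bullet}(\Dc,\Dc)\cong\Omega_X^{\bullet}$.
\end{intteo}
\begin{proof}
See Theorem \ref{teo:main}.
\end{proof}

\begin{obs*}
In \cite[Theorem 8.1.6]{PV1} the coefficient on the right is $\Delta^!\Ifunct\M^{\bullet}$ (recalled in Section \ref{sec:dual}), and it is also written $\Omega_X^{-1}\otimes_{\OX_X}\M^{\bullet}[\I]$. Proposition \ref{prop:dual} shows that $\Delta^!\Ifunct\M^{\bullet}$ is our $\M^{\bullet}[\I]$, so the two theorems are the same. The factor $\Omega_X^{-1}$ is trivial on a chart, but globally it must be omitted, because it cancels against the factor $\det(\I/\I^2)=\Omega_X$ contributed by $\Delta^!$. Keeping it for $\M^{\bullet}=\Dc$ on $\mathbb{P}^1$ would give $\OX(2)$, which has no connection.
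\end{obs*}

The proof in \cite{PV1} develops co-admissible modules and $\mathcal{C}$-complexes over $\Ec$, proves that diagonal $\mathcal{C}$-complexes give rise to such objects, transports them to $\Dc_{X^2}$, and applies Kashiwara's equivalence \cite{AW2,Bo}. We replace this by three direct arguments on $X$.
\begin{enumerate}[label=(\roman*)]
\item On a chart $V$, a finite projective resolution of $\OX(V)$ over $\OX(V^2)$ shows that extending scalars to $\Ec$ does not change $\Z(\M)$.
\item The substitution $h(\xi,\eta)\mapsto h(\xi,\xi-\eta)$ on symbols gives $(\Dc\otimes_{\OX_X}\Dc)\Lt_{\Dc}\OX_X=\Dc$. By adjunction, Hochschild cohomology is $\dR\circ\Z$.
\item On a diagonal bimodule, the commutator $t$ with a coordinate has the right inverse $-\sum_k\partial^{k+1}t^k/(k+1)!$. Hence $\Z$ has no higher cohomology there.
\end{enumerate}
Only the last step uses a hypothesis on the coefficients. We therefore also obtain the following statement.

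\begin{intteo}\label{teo:B}
For every $\M\in\DD(\Dc^e)$ there are natural isomorphisms:
\begin{enumerate}[label=(\roman*)]
\item $\HH^{\bullet}(\Dc,\M)\cong\RHom_{\Dc^e}(\Dc,\M)\cong\dR(\Z(\M))$.
\item $\HH_{\bullet}(\Dc,\M)\cong\Dc\Lt_{\Dc^e}\M\cong\HH^{\bullet}(\Dc,\M)[2n]$.
\end{enumerate}
\end{intteo}
\begin{proof}
Part $(i)$ is Theorem \ref{teo:cohomology}, and part $(ii)$ is Theorem \ref{teo:homology}.
\end{proof}

The first isomorphism in $(i)$ was expected to fail in \cite[\S5.5]{PV1}. For diagonal $\mathcal{C}$-complexes, $(ii)$ is the duality of \cite[Theorem 8.2.2]{PV1}.

\subsection*{Related work}
The algebraic model for our second step is the adjunction of Lambre and Le Meur \cite[\S3.4]{LL} between modules and bimodules over the enveloping algebra of a Lie--Rinehart algebra. Kordon and Lambre \cite{KL} derive from it a spectral sequence, of which the formula $\RHom_{\Dc^e}(\Dc,-)=\dR\circ\Z$ is an analytic version. The duality in Theorem \ref{teo:B} is of the type introduced by Van den Bergh \cite{VdB}. Its algebraic counterpart is proved in \cite{Ch,LL,KL}, and we deduce it along the same lines.

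The substitution in the second step is the classical involution exchanging two right $\D$-module structures; compare \cite[\S3.2]{AW2}. The series in the third step is a variant of the Taylor series operators behind Kashiwara's equivalence. Ardakov and Wadsley \cite[\S4]{AW2} use topological nilpotence to make such series converge, as we do.

The sequel \cite{PV2} takes the main theorem of \cite{PV1} as an input. When $X$ is étale over $\mathbb{A}^n_K$, it gives a finite projective resolution of a module having $\Delta_*\Dc$ as a direct summand, and it proves Van den Bergh duality without finiteness conditions. Our contribution is the first step, together with the observation that the other two can be carried out directly for Ind-Banach sheaves. From \cite{PV1} we take only the objects that occur in the statements. Its structure theory for $\Ec$-modules is neither used nor reproved.

\subsection*{Structure of the paper}
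Chapter \ref{ch:background} lists the standard facts that we use. Chapter \ref{ch:diagonal} contains the first step, and Chapter \ref{ch:centralizer} the other two. The theorems are deduced in Chapter \ref{ch:HH}. Section \ref{sec:dual} is needed only for homology and for the comparison with $\Delta^!$.

\subsection*{Notation and conventions}
We abbreviate $\OX=\OX_X$, $\Omega=\Omega_X$ and $\OX^e=\OX\otimes_K\OX$. The subsheaf of $\Dc$ of operators of finite order is $\D$. A bimodule is a left $\Dc^e$-module by $(a\otimes b)m=amb$, and a right one by $m(a\otimes b)=bma$. Derived categories are unbounded. As in \cite{PV1,Bo}, we work in a fixed universe.

\section{Background: Ind-Banach sheaves and D-cap modules}\label{ch:background}

This chapter fixes the framework, which is that of Bode \cite{Bo}. None of it is new.

\subsection{Sheaves of Ind-Banach spaces}
We recall the following from \cite[\S\S3--4]{Bo}. The left heart $LH$ of $\Indban$ is a closed symmetric monoidal Grothendieck category with compact projective generators. The embedding $\Indban\to LH$ is fully faithful and monoidal, it sends strictly exact sequences to exact ones, and its image consists of flat objects. Sheaves with values in $\Indban$ and in $LH$ have the same derived category. We form sheaves, modules and tensor products in $LH$ unless we say otherwise.

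On Banach spaces, $\otimes_K$ is the completed tensor product. A Fréchet space is regarded as an Ind-Banach space through its bounded subsets. For Fréchet spaces, a morphism $W_1\otimes_K\dots\otimes_KW_r\to W$ is a bounded multilinear map. Such a map is continuous in each variable, so it is determined by its values on dense subspaces.

Modules over a sheaf $\mathscr{A}$ of Ind-Banach algebras form a Grothendieck category with flat resolutions. The functors $\Lt_{\mathscr{A}}$ and $\RHom_{\mathscr{A}}$ exist, commute with restriction to open subspaces, and satisfy the usual adjunctions. Since our algebras are flat over $K$, additional module structures pass to these functors. For a $(\mathscr{B},\mathscr{A})$-bimodule $\mathcal{S}$ we have
\begin{equation}\label{eq:adjunction}
\RHom_{\mathscr{B}}(\mathcal{S}\Lt_{\mathscr{A}}\F,\N)=\RHom_{\mathscr{A}}(\F,\RHom_{\mathscr{B}}(\mathcal{S},\N)).
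\end{equation}
The case $\mathcal{S}=\mathscr{B}$ is extension of scalars. Call $\F$ \emph{perfect} if it locally has a finite resolution by direct summands of finite free modules. In that case
\begin{equation}\label{eq:perfect}
\RHom_{\mathscr{A}}(\F,\N)=\RHom_{\mathscr{A}}(\F,\mathscr{A})\Lt_{\mathscr{A}}\N.
\end{equation}

The functor $\Delta^{-1}$ is exact and commutes with tensor products, so $\Delta^{-1}\PP=\Dc^e$. As $\Delta$ is a closed immersion, $\Delta_*$ is exact and identifies sheaves on $X$ with sheaves on $X^2$ vanishing off the diagonal, with inverse $\Delta^{-1}$. For abelian sheaves this is seen on the associated adic spaces (\cite[(1.1.11)]{Hu}; see also \cite[Appendix A]{AW2}), and evaluation at compact projective generators reduces the $LH$-valued case to that one. The adjunction between $\Delta^{-1}$ and $\Delta_*$ gives
\begin{equation}\label{eq:closed}
\RHom_{\PP}(\Delta_*\F,\Delta_*\N)=\Delta_*\RHom_{\Dc^e}(\F,\N).
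\end{equation}

\subsection{D-cap modules on a chart}
For a Banach space $A$ and a finite family of variables $\xi$, let $A\{\xi\}$ be the Fréchet space of series $\sum a_\alpha\xi^\alpha$ with $\|a_\alpha\|R^{|\alpha|}\to0$ for every $R>0$. Then
\[
A\{\xi\}=A\otimes_KK\{\xi\},\qquad K\{\xi\}\otimes_KK\{\eta\}=K\{\xi,\eta\}.
\]
Indeed, $A\{\xi\}$ is the filtered colimit of the Banach spaces defined by $\|a_\alpha\|/c_{|\alpha|}\to0$, where $(c_k)$ runs over the decreasing positive sequences with $c_k^{1/k}\to0$. Products of weights are cofinal among the weights in $(\xi,\eta)$, since $c_{k+l}\leq\sqrt{c_k}\sqrt{c_l}$. By Tate's acyclicity theorem and flatness of $K\{\xi\}$, the sheaf $\OX\otimes_KK\{\xi\}$ has sections $\OX(U)\{\xi\}$ on an affinoid $U$.

Let $V=\Sp(A)$ be a chart, with coordinates $x_1,\dots,x_n$, dual vector fields $\partial_1,\dots,\partial_n$, and volume form $\omega=dx_1\wedge\dots\wedge dx_n$. We use the following facts from \cite{AW1} and \cite[Theorem 1.2 and \S6]{Bo}.
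\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Writing coefficients on the left, or on the right, and sending $\partial^\alpha$ to $\xi^\alpha$ gives an isomorphism $\Dc|_V\cong\OX_V\otimes_KK\{\xi_1,\dots,\xi_n\}$ of left, respectively right, $\OX_V$-modules. Thus $\Dc$ is flat over $\OX$ on both sides, and $\Dc^e$ is flat over $\OX^e$ on both sides.
\item\label{D2} The Spencer complex $\Dc\otimes_{\OX}\wedge^{\bullet}\mathcal{T}_X$ resolves the left module $\OX$, and its dual $\Omega^{\bullet}_X\otimes_{\OX}\Dc$ is quasi-isomorphic to the right module $\Omega$ in degree $n$. Under \ref{D1} both are Koszul complexes of $\xi_1,\dots,\xi_n$. Hence
\[
\dR(\N):=\RHom_{\Dc}(\OX,\N)=(\Omega\Lt_{\Dc}\N)[-n],\qquad\dR(\OX)=\Omega_X^{\bullet}.
\]
\item\label{D3} Let $\M$ be a co-admissible left module. Then $\M(V)$ is a Fréchet space, and its topology is defined by seminorms $\|\cdot\|_r$ for each of which every element of $\Dc(V)$ is a bounded operator. For an affinoid subdomain $U\subset V$,
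\[
\M(U)=\Dc(U)\otimes_{\Dc(V)}\M(V)=\OX(U)\otimes_A\M(V),
\]
the second equality coming from \ref{D1}. The same holds for right modules.
\item\label{D4} If $\N$ is a right $\Dc$-module, then $\Omega^{-1}\otimes_{\OX}\N$ is naturally a left one. On $V$ we have $\partial_i(\omega^{-1}\otimes m)=-\omega^{-1}\otimes m\partial_i$.
\end{enumerate}

\section{The diagonal and the bi-enveloping algebra}\label{ch:diagonal}

In this chapter we rewrite the Hochschild complexes without $\Ec$. All that is needed is commutative algebra over affinoid rings.

\subsection{Resolving the diagonal}\label{sec:resolution}
Let $V=\Sp(A)$ be a chart. Put
\[
B=A\widehat{\otimes}_KA,\qquad I=\I(V^2),\qquad t_i=x_i\otimes1-1\otimes x_i\in I.
\]
The space $\Sp(B/(t))=V\times_{\mathbb{A}^n}V$ is étale over $V$. It therefore has pure codimension $n$ in the smooth space $V^2$, and it contains the diagonal as an open and closed subspace. So the Koszul complex $\Kos(t)$ of $t_1,\dots,t_n$ over $B$ resolves $B/(t)$, and $B/(t)=A\times A'$ for some algebra $A'$.

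It follows that $A$ has a resolution $F$ of length $n$ by finite projective $B$-modules, and that $F$ is a retract of $\Kos(t)$ up to homotopy. In particular, $F^{\vee}=\Hom_B(F,B)$ has cohomology only in degree $n$. This cohomology is given by the fundamental local isomorphism \cite[III, Proposition 7.2]{Ha}:
\begin{equation}\label{eq:fli}
\operatorname{Ext}^n_B(A,B)=\Hom_A(\wedge^n(I/I^2),A)=\Omega^{-1}(V).
\end{equation}
The isomorphism is independent of the coordinates and compatible with shrinking $V$. By its construction, the inclusion into $\operatorname{Ext}^n_B(B/(t),B)=B/(t)$ sends $\omega^{-1}$ to the idempotent $(1,0)\in A\times A'$.

If $B$ acts on a sheaf $\N$, we can form the complexes $\N\otimes_BF$ and $\Hom_B(F,\N)$. Their terms are direct summands of finite sums of copies of $\N$. Let $\OX^{\dagger}=\Delta^{-1}\OX_{X^2}$, which is an $\OX^e$-algebra.

\begin{Lemma}\label{lem:resolution}
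The following hold:
\begin{enumerate}[label=(\roman*)]
\item On $V$, the complex $\OX^e\otimes_BF$ resolves $\OX$. Thus $\OX$ is perfect over $\OX^e$.
\item $\RHom_{\OX^e}(\OX,\N)=(\Omega^{-1}\Lt_{\OX^e}\N)[-n]$ for every $\N\in\DD(\OX^e)$.
\item The map $\OX\to\OX\Lt_{\OX^e}\OX^{\dagger}$ is an isomorphism.
\end{enumerate}
\end{Lemma}
\begin{proof}
For an affinoid subdomain $W\subset V^2$, the ring $\OX_{X^2}(W)$ is flat over $B$. Hence we have quasi-isomorphisms
\[
\OX_{X^2}(W)\otimes_BF\to\OX(\Delta^{-1}W),\qquad
\OX_{X^2}(W)\otimes_BF^{\vee}\to\Omega^{-1}(\Delta^{-1}W)[-n].
\]
All terms are Banach spaces. By the open mapping theorem the cones are strictly exact, so these are quasi-isomorphisms in $LH$.

The sheaf $\OX^e$ is the sheafification of $U\mapsto\OX_{X^2}(U^2)$, for $U$ affinoid. Taking $W=U^2$ and sheafifying gives $(i)$, and also $\RHom_{\OX^e}(\OX,\OX^e)=\Omega^{-1}[-n]$ on $V$. The latter identifications glue because \eqref{eq:fli} is canonical, and $(ii)$ follows from \eqref{eq:perfect}. Letting $W$ be arbitrary and applying $\Delta^{-1}$ shows that $\OX^{\dagger}\otimes_BF$ also resolves $\OX$. Thus $\OX^e\otimes_BF\to\OX^{\dagger}\otimes_BF$ is a quasi-isomorphism, which is $(iii)$.
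\end{proof}

\subsection{Removing the bi-enveloping algebra}
For $\M\in\DD(\Dc^e)$, put
\[
\M^{\dagger}=\Delta^{-1}\EDelta\M=\Delta^{-1}\Ec\Lt_{\Dc^e}\M.
\]
The unit of $\Ec$ gives a natural map $\M\to\M^{\dagger}$ in $\DD(\Dc^e)$.

\begin{prop}\label{prop:dagger}
For every $\M\in\DD(\Dc^e)$ the following hold:
\begin{enumerate}[label=(\roman*)]
\item $\HH^{\bullet}(\Dc,\M)=\RHom_{\Dc^e}(\Dc,\M^{\dagger})$ and $\HH_{\bullet}(\Dc,\M)=\Dc\Lt_{\Dc^e}\M^{\dagger}$.
\item The map $\RHom_{\OX^e}(\OX,\M)\to\RHom_{\OX^e}(\OX,\M^{\dagger})$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
The complex $\EDelta\M$ vanishes off the diagonal, so it equals $\Delta_*\M^{\dagger}$ in $\DD(\PP)$. By extension of scalars, the two Hochschild complexes are obtained by applying $\Delta^{-1}$ to
\[
\RHom_{\PP}(\Delta_*\Dc,\Delta_*\M^{\dagger})\quad\text{and}\quad\Delta_*\Dc\Lt_{\PP}\Delta_*\M^{\dagger}.
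\]
Now $(i)$ follows from \eqref{eq:closed} and the compatibility of $\Delta^{-1}$ with tensor products.

By the definition of $\Ec$ and \ref{D1}, we have $\Delta^{-1}\Ec=\OX^{\dagger}\Lt_{\OX^e}\Dc^e$ as an $(\OX^{\dagger},\Dc^e)$-bimodule. So in $\DD(\OX^e)$ the map $\M\to\M^{\dagger}$ is $\M\to\OX^{\dagger}\Lt_{\OX^e}\M$. By Lemma \ref{lem:resolution}$(ii)$, the map in $(ii)$ is a shift of
\[
\Omega^{-1}\Lt_{\OX^e}\M\to(\Omega^{-1}\Lt_{\OX^e}\OX^{\dagger})\Lt_{\OX^e}\M.
\]
Since $\Omega^{-1}$ is locally isomorphic to $\OX$, this is invertible by Lemma \ref{lem:resolution}$(iii)$.
\end{proof}

\section{The centralizer functor}\label{ch:centralizer}

We now equip $\RHom_{\OX^e}(\OX,\M)$ with an action of $\Dc$, and calculate it when $\M$ is diagonal.

\subsection{The inner action}
By \ref{D1}, we have a $\Dc^e$-module
\[
\Q:=\Dc^e\Lt_{\OX^e}\OX=\Dc\otimes_{\OX}\Dc .
\]
Here $\Dc$ multiplies the first factor on the left and the second factor on the right. We call these the \emph{outer} actions. On a chart $V=\Sp(A)$, \ref{D1} identifies $\Q(V)$ with $A\{\xi,\eta\}$ by
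\[
a\partial^{\alpha}\otimes\partial^{\beta}\longleftrightarrow a\xi^{\alpha}\eta^{\beta}.
\]
The dense subspace of polynomials is the algebraic tensor product $\D(V)\otimes_A\D(V)$.

\begin{prop}\label{prop:inner}
There is a unique right action $*$ of $\Dc$ on $\Q$ such that
\[
(P\otimes Q)*f=Pf\otimes Q,\qquad(P\otimes Q)*v=Pv\otimes Q-P\otimes vQ
\]
for functions $f$ and vector fields $v$. It commutes with the outer actions. With respect to $*$, multiplication $\Q\to\Dc$ induces an isomorphism in $\DD(\Dc^e)$:
\[
\Q\Lt_{\Dc}\OX\xrightarrow{\ \sim\ }\Dc.
\]
\end{prop}
\begin{proof}
On $\D(V)\otimes_A\D(V)$, the formulas define the usual right action on the tensor product of a right and a left module \cite[Proposition 1.2.9]{HTT}. It visibly commutes with the outer actions. Define $\sigma(P\otimes Q)=(P\otimes1)*Q$. Then $\sigma(mQ)=\sigma(m)*Q$, where $mQ$ is the outer right action. In the variables $\xi,\eta$, the operator $*\partial_i$ is multiplication by $\xi_i-\eta_i$. Hence
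\[
\sigma(h)(\xi,\eta)=h(\xi,\xi-\eta).
\]
This substitution is a bounded involution of $A\{\xi,\eta\}$. Therefore $m*Q:=\sigma(\sigma(m)Q)$ is a bounded right action of $\Dc(V)$ on $\Q(V)$ extending the algebraic one. By density, it is the only extension and it commutes with the outer actions. For the same reason, $*$ and $\sigma$ are independent of the coordinates and compatible with restriction, so they are defined on $X$.

Using $\sigma$, we may calculate $\Q\Lt_{\Dc}\OX$ with the outer right action in place of $*$. The result is $\Dc\Lt_{\OX}\Dc\Lt_{\Dc}\OX=\Dc$, concentrated in degree zero. For the outer action, the quotient map $m\mapsto m\otimes1$ from $\Q$ to $\Dc$ is $h\mapsto h(\xi,0)$. For $*$ it is therefore $h\mapsto\sigma(h)(\xi,0)=h(\xi,\xi)$. This is the multiplication map, which is $\Dc^e$-linear.
\end{proof}

\begin{defi}\label{defi:Z}
The derived centralizer of $\M\in\DD(\Dc^e)$ is
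\[
\Z(\M)=\RHom_{\Dc^e}(\Q,\M)\in\DD(\Dc),
\]
where $\Dc$ acts through $*$.
\end{defi}

By extension of scalars, the underlying complex of $\Z(\M)$ is $\RHom_{\OX^e}(\OX,\M)$. On a chart it is the total complex of $\Hom_B(F,\M)$, by Lemma \ref{lem:resolution}$(i)$. Proposition \ref{prop:dagger}$(ii)$ thus gives an isomorphism in $\DD(\Dc)$:
\begin{equation}\label{eq:Zdagger}
\Z(\M)\xrightarrow{\ \sim\ }\Z(\M^{\dagger}).
\end{equation}
If $\M$ is a bimodule, then $\operatorname{H}^0\Z(\M)=\iHom_{\OX^e}(\OX,\M)=\M[\I]$. A vector field $v$ acts on it by $m\mapsto vm-mv$, because $(1\otimes1)*v=v\otimes1-1\otimes v$.

\subsection{Centralizers of diagonal bimodules}
Call a bimodule $\M$ \emph{acyclic} if $\M[\I]\to\Z(\M)$ is an isomorphism. This is a local condition. On a chart, $t_i$ acts on $\M$ by $m\mapsto x_im-mx_i$.

\begin{Lemma}\label{lem:koszul}
Let $\M$ be a bimodule on a chart. Suppose that the sheaf $\M$ has endomorphisms $s_1,\dots,s_n$ with $t_is_i=1$ and $t_js_i=s_it_j$ for $j\neq i$. Then $\M$ is acyclic.
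\end{Lemma}
\begin{proof}
Up to homotopy, $\Hom_B(F,\M)$ is a retract of the Koszul cochain complex of $t_1,\dots,t_n$ on $\M$. It suffices to show that the latter is exact in positive degrees. As $t_n$ is an epimorphism, this complex is quasi-isomorphic to the Koszul complex of $t_1,\dots,t_{n-1}$ on $\ker(t_n)$. The maps $s_1,\dots,s_{n-1}$ preserve $\ker(t_n)$, so we conclude by induction on the number of operators.
\end{proof}

\begin{prop}\label{prop:acyclic}
The following hold:
\begin{enumerate}[label=(\roman*)]
\item Every co-admissible diagonal bimodule $\M$ is acyclic.
\item $\Z(\Dc)=\OX$, with its usual $\Dc$-module structure.
\end{enumerate}
\end{prop}
\begin{proof}
For $(i)$, let $V=\Sp(A)$ be a chart satisfying \eqref{eq:diagonal}. The left and right Fréchet topologies on $\M(V)$ agree, as they have the same bounded sets. Let $\partial_i$ act by left multiplication, so that $t_j\partial_i=\partial_it_j-\delta_{ij}$. For $m\in\M(V)$ and a fixed $i$, put
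\[
u_k(m)=\frac{\partial_i^kt_i^km}{k!},\qquad
s_i(m)=-\sum_{k\geq0}\frac{\partial_i^{k+1}t_i^km}{(k+1)!}.
\]
Let $\|\cdot\|_r$ be one of the seminorms of \ref{D3} for the left action, and let $C\geq1$ be a bound for $\partial_i$ with respect to it. Choose $\lambda\in K$ with $|\lambda|\geq C/|p|$. Since $|k!|\geq|p|^k$, we have
\[
\|u_k(m)\|_r\leq\|(\lambda t_i)^km\|_r,\qquad
\Big\|\frac{\partial_i^{k+1}t_i^km}{(k+1)!}\Big\|_r\leq|\lambda|\,\|(\lambda t_i)^km\|_r.
\]
Both bounds tend to zero, by \eqref{eq:diagonal} with $c=\lambda t_i$. So $u_k(m)\to0$ and the series converges. By the Banach--Steinhaus theorem \cite[Proposition 6.15]{Sch}, a pointwise limit of a sequence of continuous operators on a Fréchet space is continuous. Thus $s_i$ is continuous. The relation $t_i\partial_i^{k+1}=\partial_i^{k+1}t_i-(k+1)\partial_i^k$ gives
\[
t_is_i(m)=\sum_{k\geq0}\big(u_k(m)-u_{k+1}(m)\big)=m.
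\]

Each term of $s_i$ commutes with $t_j$ for $j\neq i$, and with right multiplication by $A$. By right co-admissibility, $\M(U)=\M(V)\otimes_A\OX(U)$ for every affinoid subdomain $U\subset V$, and $t_j$ acts there as $t_j\otimes1$. Hence the maps $s_i\otimes1$ are endomorphisms of the sheaf $\M|_V$ to which Lemma \ref{lem:koszul} applies.

For $(ii)$, identify $\Dc|_V$ with $\OX_V\otimes_KK\{\xi\}$. Then $t_i=-\partial/\partial\xi_i$, and the lemma applies to the bounded operators $s_i(a\xi^{\alpha})=-a\xi_i\xi^{\alpha}/(\alpha_i+1)$. Moreover,
\[
\OX\subset\Dc[\I]\subset\textstyle\bigcap_i\ker(t_i)=\OX.
\]
Since $vf-fv=v(f)$, the action of $\D$ is the usual one. By density, so is that of $\Dc$.
\end{proof}

\begin{coro}\label{coro:complexes}
If $\M^{\bullet}\in\DD(\Dc^e)$ has co-admissible diagonal cohomology, then
\[
\operatorname{H}^q\Z(\M^{\bullet})=\operatorname{H}^q(\M^{\bullet})[\I]\quad\text{for all }q\in\mathbb{Z}.
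\]
If the terms of $\M^{\bullet}$ are co-admissible diagonal, then $\Z(\M^{\bullet})$ is obtained by taking centralizers term by term.
\end{coro}
\begin{proof}
On a chart, the double complex $\Hom_B(F,\M^{\bullet})$ has only $n+1$ columns. Both of its spectral sequences therefore converge, even when $\M^{\bullet}$ is unbounded. In each case one of them degenerates by Proposition \ref{prop:acyclic}$(i)$. The resulting isomorphisms are the edge maps of the derived functor $\Z$, so they are $\Dc$-linear and defined on all of $X$.
\end{proof}

This justifies the notation $\M^{\bullet}[\I]$ for $\Z(\M^{\bullet})$ in Theorem \ref{teo:A}.

\subsection{The dual bimodule}\label{sec:dual}
We next write $\Z$ as a tensor product and compare it with the functor $\Delta^!\Ifunct$ of \cite{PV1}. By definition,
\[
\Ifunct\M=p_2^*\Omega^{-1}\otimes_{\OX_{X^2}}\EDelta\M,\qquad
\Delta^!\N=(\OX\Lt_{\OX^{\dagger}}\Delta^{-1}\N)[-n].
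\]
Here $\Dc_{X^2}$ acts on the first complex by the rule \ref{D4} in the second variable, and $\Dc$ acts on the second by the chain rule.

Regard $\Q$ as a right $\Dc^e$-module through the outer actions, and apply \ref{D4} to $*$. This gives a $(\Dc,\Dc^e)$-bimodule
\[
\Q'=\Omega^{-1}\otimes_{\OX}\Q=\Omega^{-1}\Lt_{\OX^e}\Dc^e.
\]
On a chart it is generated over $\Dc^e$ by $g=\omega^{-1}\otimes(1\otimes1)$. Put $\theta_i=\partial_i\otimes1-1\otimes\partial_i\in\Dc^e(V)$. The formulas for $*$ and \ref{D4} give
\begin{equation}\label{eq:generator}
fg=g(f\otimes1),\qquad\partial_ig=g\theta_i,
\end{equation}
for every function $f$. No other left $\Dc$-action on the right $\Dc^e$-module $\Q'$ satisfies \eqref{eq:generator}. Indeed, these relations determine the action of $\D$, and $\D$ is dense in $\Dc$ on every chart.

\begin{prop}\label{prop:dual}
For $\M\in\DD(\Dc^e)$ there are natural isomorphisms in $\DD(\Dc)$:
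\[
\Z(\M)\cong(\Q'\Lt_{\Dc^e}\M)[-n]\cong\Delta^!\Ifunct\M.
\]
\end{prop}
\begin{proof}
The $\Dc^e$-module $\Q$ is perfect by Lemma \ref{lem:resolution}$(i)$, so $\Z(\M)=\Z(\Dc^e)\Lt_{\Dc^e}\M$. By Lemma \ref{lem:resolution}$(ii)$, $\Z(\Dc^e)=\Q'[-n]$ as a right $\Dc^e$-module. It remains to check \eqref{eq:generator} for its left action.

On a chart, consider the augmentation $\Dc^e\otimes_B\Kos(t)\to\Q$. It has a section in the derived category, because $F$ is a retract of $\Kos(t)$. The commutator with $\theta_i$ restricts to the derivation $a\otimes b\mapsto\partial_i(a)\otimes b+a\otimes\partial_i(b)$ of $B$, which kills every $t_j$. So right multiplication by $\theta_i$ is an endomorphism of $\Dc^e\otimes_B\Kos(t)$, and it lifts $*\partial_i$. Likewise, right multiplication by $f\otimes1$ lifts $*f$. Applying $\operatorname{H}^n\RHom_{\Dc^e}(-,\Dc^e)$, we get an injection of right $\Dc^e$-modules
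\[
\Q'\hookrightarrow\Dc^e/\textstyle\sum_jt_j\Dc^e
\]
under which $\partial_i$ and $f$ act as left multiplication by $\theta_i$ and $f\otimes1$. By Section \ref{sec:resolution}, it sends $g$ to the class of an element $\epsilon\in B$ which is idempotent modulo $(t)$. A derivation of the commutative ring $B/(t)$ kills idempotents, so $[\theta_i,\epsilon]\in(t)$. Also $[f\otimes1,\epsilon]=0$. This proves \eqref{eq:generator}, and with it the first isomorphism.

By associativity of the tensor product, $\Delta^!\Ifunct\M=(\Q''\Lt_{\Dc^e}\M)[-n]$, where
\[
\Q''=\OX\Lt_{\OX^{\dagger}}\Delta^{-1}(p_2^*\Omega^{-1}\otimes_{\OX_{X^2}}\Ec).
\]
Since $\Delta^{-1}\Ec=\OX^{\dagger}\Lt_{\OX^e}\Dc^e$, we have $\Q''=\Q'$ as a right $\Dc^e$-module. By the chain rule, $\partial_i$ acts on the generator through the sum of the $i$-th coordinate fields of the two factors of $V^2$. After side-changing in the second factor, this sum is $\theta_i$. So \eqref{eq:generator} holds for $\Q''$ too.
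\end{proof}

\section{Hochschild (Co)-homology}\label{ch:HH}

The theorems of the introduction now follow by adjunction and by associativity of the tensor product.

\subsection{Hochschild Cohomology}

\begin{teo}\label{teo:cohomology}
For every $\M\in\DD(\Dc^e)$ there are natural isomorphisms
\[
\HH^{\bullet}(\Dc,\M)\cong\RHom_{\Dc^e}(\Dc,\M)\cong\dR(\Z(\M)).
\]
\end{teo}
\begin{proof}
By Proposition \ref{prop:inner} and \eqref{eq:adjunction},
\[
\RHom_{\Dc^e}(\Dc,\M)=\RHom_{\Dc^e}(\Q\Lt_{\Dc}\OX,\M)=\RHom_{\Dc}(\OX,\Z(\M)).
\]
This is the second isomorphism. Together with \eqref{eq:Zdagger}, it shows that $\RHom_{\Dc^e}(\Dc,-)$ sends $\M\to\M^{\dagger}$ to an isomorphism. The first now follows from Proposition \ref{prop:dagger}$(i)$.
\end{proof}

\begin{teo}\label{teo:main}
Let $\M^{\bullet}\in\DD(\Dc^e)$ have co-admissible diagonal cohomology; for instance, let it be a diagonal $\mathcal{C}$-complex. Then $\M^{\bullet}[\I]$ has cohomology sheaves $\operatorname{H}^q(\M^{\bullet})[\I]$, and
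\begin{align*}
\HH^{\bullet}(\Dc,\M^{\bullet})&\cong\dR(\M^{\bullet}[\I])\cong\big(\Omega\Lt_{\Dc}\M^{\bullet}[\I]\big)[-n]\\
&\cong\dR(\Delta^!\Ifunct\M^{\bullet}).
\end{align*}
For the bimodule $\Dc$ we have:
\begin{enumerate}[label=(\roman*)]
\item $\HH^{\bullet}(\Dc,\Dc)\cong\Omega_X^{\bullet}$ in $\DD(\operatorname{Shv}(X,\Indban))$.
\item $\operatorname{HH}^{\bullet}(\Dc,\Dc)\cong R\Gamma(X,\Omega_X^{\bullet})$ in $\DD(\Indban)$.
\item There is a spectral sequence $E_1^{a,b}=\operatorname{H}^b(X,\Omega_X^a)\Rightarrow\operatorname{HH}^{a+b}(\Dc,\Dc)$ in $LH$.
\end{enumerate}
\end{teo}
\begin{proof}
The cohomology sheaves are given by Corollary \ref{coro:complexes}. The first line of isomorphisms is Theorem \ref{teo:cohomology} combined with \ref{D2}, and the second follows from Proposition \ref{prop:dual}. Proposition \ref{prop:acyclic}$(ii)$ gives $\HH^{\bullet}(\Dc,\Dc)\cong\dR(\OX)=\Omega_X^{\bullet}$, which is $(i)$. Applying $R\Gamma(X,-)$ gives $(ii)$, and filtering $\Omega_X^{\bullet}$ by the subcomplexes $\Omega_X^{\geq a}$ gives $(iii)$.
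\end{proof}

\subsection{Hochschild Homology}

\begin{teo}\label{teo:homology}
For every $\M\in\DD(\Dc^e)$ there are natural isomorphisms
\[
\HH_{\bullet}(\Dc,\M)\cong\Dc\Lt_{\Dc^e}\M\cong\big(\Omega\Lt_{\Dc}\Z(\M)\big)[n]\cong\HH^{\bullet}(\Dc,\M)[2n].
\]
In particular, $\operatorname{HH}_q(\Dc,\M)\cong\operatorname{HH}^{2n-q}(\Dc,\M)$ for all $q\in\mathbb{Z}$, and $\HH_{\bullet}(\Dc,\Dc)\cong\Omega_X^{\bullet}[2n]$.
\end{teo}
\begin{proof}
By \ref{D2} and \ref{D4}, on a chart both $\Omega\Lt_{\Dc}\Q'$ and $\Q\Lt_{\Dc}\OX$ are given, up to signs, by the Koszul complex of the operators $*\partial_i$ on $\Q$. The second is concentrated in degree zero by Proposition \ref{prop:inner}. Hence so is the first, and the two are the same quotient of $\Omega\otimes_{\OX}\Q'=\Q$. Thus $\Omega\Lt_{\Dc}\Q'=\Dc$ as right $\Dc^e$-modules. Proposition \ref{prop:dual} now gives the middle isomorphism:
\[
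\Dc\Lt_{\Dc^e}\M=\Omega\Lt_{\Dc}\Q'\Lt_{\Dc^e}\M=\big(\Omega\Lt_{\Dc}\Z(\M)\big)[n].
\]
By \eqref{eq:Zdagger}, this functor sends $\M\to\M^{\dagger}$ to an isomorphism, so Proposition \ref{prop:dagger}$(i)$ gives the first one. The last follows from \ref{D2} and Theorem \ref{teo:cohomology}. The final assertions follow by applying $R\Gamma(X,-)$ and by Theorem \ref{teo:main}$(i)$.
\end{proof}

\begin{thebibliography}{HTT}

\bibitem[AW1]{AW1} K. Ardakov and S. Wadsley, \emph{$\Dc$-modules on rigid analytic spaces I}, J. Reine Angew. Math. \textbf{747} (2019), 221--275.

\bibitem[AW2]{AW2} K. Ardakov and S. Wadsley, \emph{$\Dc$-modules on rigid analytic spaces II: Kashiwara's equivalence}, J. Algebraic Geom. \textbf{27} (2018), 647--701.

\bibitem[Bo]{Bo} A. Bode, \emph{Six operations for $\Dc$-modules on rigid analytic spaces}, arXiv:2110.09398.

\bibitem[BG]{BG} J.-L. Brylinski and E. Getzler, \emph{The homology of algebras of pseudo-differential symbols and the noncommutative residue}, K-Theory \textbf{1} (1987), 385--403.

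\bibitem[Ch]{Ch} S. Chemla, \emph{A duality property for complex Lie algebroids}, Math. Z. \textbf{232} (1999), 367--388.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{D-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkhäuser, 2008.

\bibitem[Hu]{Hu} R. Huber, \emph{Étale cohomology of rigid analytic varieties and adic spaces}, Aspects Math. E30, Vieweg, 1996.

\bibitem[KL]{KL} F. Kordon and T. Lambre, \emph{Lie--Rinehart and Hochschild cohomology for algebras of differential operators}, arXiv:2006.01218.

\bibitem[LL]{LL} T. Lambre and P. Le Meur, \emph{Duality for differential operators of Lie--Rinehart algebras}, arXiv:1709.03973.

\bibitem[PV1]{PV1} F. Peña Vázquez, \emph{Hochschild (co)homology of D-modules on rigid analytic spaces I}, arXiv:2504.16707.

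\bibitem[PV2]{PV2} F. Peña Vázquez, \emph{Hochschild (co)homology of D-modules on rigid analytic spaces II}, arXiv:2504.17167.

\bibitem[Sch]{Sch} P. Schneider, \emph{Nonarchimedean functional analysis}, Springer Monogr. Math., Springer, 2002.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1345--1348; erratum, \textbf{130} (2002), 2809--2810.

\bibitem[Wo]{Wo} M. Wodzicki, \emph{Cyclic homology of differential operators}, Duke Math. J. \textbf{54} (1987), 641--647.

\end{thebibliography}

\end{document}
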